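\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\scdot}{\,\cdot\,}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Tropicalizing theta functions by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

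\begin{document}

\begin{abstract}
  Foster, Rabinoff, Shokrieh and Soto proved that theta functions on a
  non-Archimedean abelian variety tropicalize to tropical theta functions, and
  that a Riemann theta function tropicalizes to the tropical one, up to a
  translation and a constant.  We give a short proof, valid for every reduction
  type.  It works directly from the functional equation and requires neither the
  dual uniformization nor the computation of any Fourier coefficient.  We also
  prove their application to rational functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over an algebraically closed field $K$, complete
for a nontrivial non-Archimedean absolute value.  The easiest case to describe
is that of a principal polarization and toric reduction.  Then $A^\an$ is the
quotient of a torus with character group $M$ by a lattice, which is given by a
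symmetric pairing $t\colon M\times M\to K^\times$.  Writing
$[\scdot,\scdot]=-\log|t|$, the Riemann theta function and its tropical
counterpart are
\begin{equation*}\tag{*}
  f=\sum_{u\in M}\sqrt{t(u,u)}\,\chi^u
  \qquad\text{and}\qquad
  \theta(v)=\min_{u\in M}\big\{\tfrac12[u,u]+\angles{u,v}\big\}.
\end{equation*}
Taking $-\log$ of a weighted Gauss norm turns the first formula into the second,
term by term.

In general the torus is replaced by an extension $E$ of an abelian variety $B$
by a torus.  The coefficients of a theta function $f$ become sections of varying
line bundles on $B$, and the lattice moves the points of $B$.  There is still a
map $\trop$ from $E^\an$ to a real vector space $N_\R$, with a canonical
section.  Foster, Rabinoff, Shokrieh and Soto~\cite{FRSS} define
$f_{\trop}\colon N_\R\to\R$ by evaluating $-\log\|f\|$ along this section, and
they prove the following two results.

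\begin{thmA}
  For every nonzero theta function $f$ of an ample line bundle on $A$, the
  function $f_{\trop}$ is a tropical theta function.
\end{thmA}

\begin{thmB}
  If the line bundle defines a principal polarization, then a translate of
  $f_{\trop}$ differs from the tropical Riemann theta function by a constant.
  The translation is induced by a point of $E(K)$.
\end{thmB}

The precise statements are Theorems~\ref{thm:A} and~\ref{thm:B}.  We derive them
from two observations.  First, $f_{\trop}(v)$ is $-\log$ of the maximum of
$\|f\|$ on the whole fiber $\trop^{-1}(v)$.  Translations permute these fibers,
so the functional equation of $f$ passes to $f_{\trop}$.  This gives Theorem~A.
Second, for a principal polarization, every orbit of the lattice in $N_\R$
contains a point where $f_{\trop}$ is maximal.  Minimizing the automorphy factor
over the lattice then gives Theorem~B.

The proof of Theorem~B in~\cite{FRSS} follows the model~(*).  It uses the
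uniformization of the dual abelian variety to find how translation acts on
descent data, and translates these data into a normal form.  It then computes
the norm of each Fourier coefficient from a recursion that involves the
Poincar\'e biextension.  All of these steps are absent here, and no result
of~\cite{FRSS} is assumed.  The uniformization theory that we quote
in~\S\ref{sec:unif} is the part needed to state the theorems.

Both observations have precedents.  The first is the standard maximality of the
Gauss norm, applied to the skeleton of Berkovich~\cite[\S6.5]{Ber} and
Gubler~\cite[Example~7.2]{Gub}.  The second gives a quick proof of a theorem of
Mikhalkin and Zharkov~\cite[Theorem~5.1]{MZ}, that a tropical principal
polarization has a unique regular section up to a constant.  Their proof,
developed further by Sumi~\cite[\S3]{Sumi}, computes and inverts a Legendre
transform.  The formula for the translation vector appears in de Jong and
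Shokrieh~\cite[\S4]{dJS}, who quote Theorem~B from~\cite{FRSS} and deduce the
formula from it.  Our contribution is the shorter route to these known results.

For completeness we also prove the application stated in~\cite{FRSS}.

\begin{thmC}
  If the tropicalizations of two nonzero theta functions of ample line bundles
  obey the same transformation law, then their difference is the
  tropicalization of a nonzero rational function on $A$.
\end{thmC}

This is Theorem~\ref{thm:C}.  Here we use the lifting idea of Kawaguchi and
Yamaki~\cite{KY}; Remark~\ref{rem:gap} explains why we depart from~\cite{FRSS}.

\subsection{Notation}
We write $R$ for the valuation ring of $K$ and $\Gamma=-\log|K^\times|$ for the
value group, which is divisible.  Analytic spaces are those of~\cite{Ber}.  For
a free abelian group $M$ of finite rank we put $N_\R=\Hom(M,\R)$, and
$\angles{u,v}$ is the value of $v\in N_\R$ on $u\in M$.  The characters of
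$\bT=\Spec K[M]$ are written $\chi^u$.  Translation by $x$ is $T_x$, and the
fiber of a line bundle $L$ at $z$ is $L_z$.  A \emph{rigidification} of $L$ is a
nonzero vector in $L_0$.

\section{Tropical theta functions}\label{sec:tropical}

This section recalls the tropical definitions and proves the lemma behind
Theorem~B.  Fix a lattice $M'\subset N_\R$ of full rank, and put
$[u',u]=\angles{u,u'}$ for $u'\in M'$ and $u\in M$.

\begin{defn}
  A \emph{polarization} of $\Sigma=N_\R/M'$ is a homomorphism
  $\lambda\colon M'\to M$ for which $[\scdot,\lambda(\scdot)]$ is symmetric and
  positive definite.  It is \emph{principal} if it is bijective.  The
  \emph{tropical Riemann theta function} of a principal polarization is
  \[ \theta(v)=\min_{u'\in M'}
     \big\{\tfrac12[u',\lambda(u')]+\angles{\lambda(u'),v}\big\}. \]
\end{defn}

A continuous function on $N_\R$ is \emph{piecewise integral affine} if $N_\R$ is
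a union of full-dimensional polyhedra on each of which the function has the form
$b+\angles{u,\scdot}$, with $b\in\R$ and $u\in M$.

\begin{defn}
  Let $\lambda$ be a polarization and let $c\colon M'\to\R$ satisfy
  \begin{equation}\label{eq:cocycle}
    c(u_1'+u_2')-c(u_1')-c(u_2')=[u_1',\lambda(u_2')].
  \end{equation}
  A piecewise integral affine $\phi\colon N_\R\to\R$ is a \emph{tropical theta
  function} for $(\lambda,c)$ if
  \begin{equation}\label{eq:law}
    \phi(v)=\phi(v+u')+c(u')+\angles{\lambda(u'),v}
    \qquad(v\in N_\R,\ u'\in M').
  \end{equation}
\end{defn}

Condition~\eqref{eq:cocycle} follows from~\eqref{eq:law}.  Indeed, $v=0$ gives
$c(u')=\phi(0)-\phi(u')$, and then $(v,u')=(u_1',u_2')$
gives~\eqref{eq:cocycle}.

By~\eqref{eq:cocycle} the function $c(u')-\frac12[u',\lambda(u')]$ is additive.
So if $\lambda$ is principal, there is a unique $w\in N_\R$ with
\begin{equation}\label{eq:w}
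  c(u')=\tfrac12[u',\lambda(u')]+\angles{\lambda(u'),w}\qquad(u'\in M').
\end{equation}

\begin{lem}[{cf.~\cite[Theorem~5.1]{MZ}}]\label{lem:orbit}
  Let $\lambda$ be principal, and let $\phi$ be a tropical theta function for
  $(\lambda,c)$ of the form $\phi(v)=\min_{u\in M}\{b_u+\angles{u,v}\}$, where
  $b_u\in\R\cup\{\infty\}$ and the minimum is attained for each $v$.  Then
  $\phi$ has a maximum $m$, and $\phi(v)=\theta(v+w)+m$.
\end{lem}

\begin{proof}
  Fix $v$, and let the minimum at $v$ be attained at $u=\lambda(u_0')$.  The
  function $\phi-\angles{u,\scdot}$ is at most $b_u$ everywhere and equals $b_u$
  at $v$.  By~\eqref{eq:law} this function is $\phi(\scdot+u_0')+c(u_0')$.
  Hence $\phi$ has a maximum $m$, and it is attained on the orbit $v+M'$.
  Now~\eqref{eq:w} and~\eqref{eq:law} give
  \[ \theta(v+w)=\min_{u'\in M'}\big\{c(u')+\angles{\lambda(u'),v}\big\}
     =\min_{u'\in M'}\big\{\phi(v)-\phi(v+u')\big\}=\phi(v)-m. \qedhere \]
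\end{proof}

\section{Uniformization and non-Archimedean theta functions}\label{sec:unif}

Here we collect the results of Raynaud and of Bosch and L\"utkebohmert that
define theta functions and their norms.

\subsection{Model metrics}\label{par:metrics}
Let $B$ be the generic fiber of an abelian scheme $\fB$ over $R$.  A line bundle
on $\fB$ gives its generic fiber a \emph{model metric} over $B^\an$, in which
local generators have norm~$1$.  Nonzero $K$-rational vectors have norms in
$|K^\times|$.  Tensor products and duals of model metrics are model metrics, and
so are their pullbacks under $T_z$ for $z\in B(K)=\fB(R)$.

Restriction to $B$ is an equivalence between rigidified line bundles on $\fB$
and on $B$ (\cite[Lemma~6.1]{BL}, with formal GAGA~\cite[\S I.10]{FK}).  Thus a
rigidified line bundle on $B$ has a unique model metric for which the
rigidification has norm~$1$, and we always use that metric.  The equivalence
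also shows:
\begin{equation}\label{eq:constant}
  \parbox{0.8\textwidth}{\itshape An isomorphism between line bundles on $B$
  with model metrics multiplies all norms by the same constant.}
\end{equation}
Indeed, once both models are rigidified, a scalar multiple of the isomorphism
respects the rigidifications, and so extends to an isomorphism of the models.

\subsection{Uniformization}
By~\cite[\S1]{BL} (see also~\cite[\S6.5]{Ber}) there are exact sequences
\[ 0\to\bT\to E\xrightarrow{\,q\,}B\to0,\qquad
   0\to M'\to E^\an\xrightarrow{\,p\,}A^\an\to0, \]
where $\bT=\Spec K[M]$, the abelian variety $B$ has good reduction, and
$M'\subset E(K)$.  Pushing out the first sequence along $\chi^u$ gives a
homomorphism $e_u$ from $E$ to an extension of $B$ by $\bG_m$.  This extension
consists of the nonzero vectors of a rigidified line bundle $E_u$ on $B$, which
is algebraically equivalent to zero.  We view $e_u$ as a nowhere vanishing
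section of $q^*E_u$.  Both $E_u$ and $e_u$ are multiplicative in $u$, so the
formula
\[ \angles{u,\trop(y)}=-\log\|e_u(y)\| \]
defines a map $\trop\colon E^\an\to N_\R$.  It is part of the uniformization
theorem that $\trop$ embeds $M'$ as a lattice of full rank.  We identify $M'$
with its image and use the notation of~\S\ref{sec:tropical}.

For $x\in E(K)$, multiplication by $e_u(x)$ is an isomorphism
$E_u\to T_{q(x)}^*E_u$.  It multiplies norms by $\|e_u(x)\|$ at the origin,
hence everywhere by~\eqref{eq:constant}.  Therefore
\begin{equation}\label{eq:additive}
  \trop(T_x y)=\trop(y)+\trop(x)\qquad(y\in E^\an,\ x\in E(K)).
\end{equation}

\subsection{Theta functions}
Line bundles on $A$ are described by factors of automorphy, as follows.

\begin{thm}[{\cite[Proposition~4.9, Theorems~6.7 and~6.13]{BL}}]\label{thm:BL}
  Every rigidified line bundle $L_A$ on $A$ comes from a \emph{triple}
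  $(L,\lambda,c)$, consisting of a rigidified line bundle $L$ on $B$, a
  homomorphism $\lambda\colon M'\to M$, and nonzero vectors
  $c(u')\in L^{-1}_{q(u')}$ for $u'\in M'$.  Any triple for $L_A$ has the
  following properties.
  \begin{enumerate}
  \item For each $u'\in M'$ there is a unique isomorphism of rigidified line
    bundles
    \[ L^{-1}_{q(u')}\otimes E_{\lambda(u')}\otimes T_{q(u')}^*L\cong L. \]
  \item There is an identification $p^*L_A=q^*L$ under which the deck
    transformation $u'$ acts on sections, through the isomorphism in~\textup{(1)},
    by
    \[ \gamma_{u'}f=c(u')\otimes e_{\lambda(u')}\otimes T_{u'}^*f. \]
  \item If $L_A$ is ample, then $L$ is ample, $\lambda$ is a polarization, and
    \[ \dim H^0(A,L_A)=[M:\lambda(M')]\,\dim H^0(B,L). \]
  \end{enumerate}
\end{thm}

\begin{defn}
  A \emph{theta function} for $(L,\lambda,c)$ is a section
  $f\in H^0(E^\an,q^*L)$ with $\gamma_{u'}f=f$ for all $u'\in M'$.
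  Equivalently, $f$ is the pullback of a section of $L_A$.  We put
  $c_{\trop}(u')=-\log\|c(u')\|$.
\end{defn}

If $L_A$ defines a principal polarization, then $\dim H^0(A,L_A)=1$, so
$\lambda$ is principal by~(3).  The nonzero theta function, unique up to a
scalar, is then called the \emph{Riemann theta function}.

\begin{eg}
  For toric reduction we have $B=0$ and $c(u')\in K^\times$.  A theta function
  is an analytic function on $\bT^\an$ with
  $f=c(u')\chi^{\lambda(u')}T_{u'}^*f$ for all $u'$, such as the series in~(*).
\end{eg}

\begin{rem}
  The papers~\cite{BL,FRSS} pass from line bundles to sheaves contravariantly.
  We take sections in the usual sense, which accounts for the inverses in
  $L^{-1}_{q(u')}$ and, below, in $L\otimes E_u^{-1}$.  Their $t(u',u)$ is
  $e_u(u')$, so the pairing $[\scdot,\scdot]$ and the function $c_{\trop}$ agree
  with those of~\cite{FRSS}.
\end{rem}

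\section{Tropicalization of theta functions}\label{sec:trop}

We now define $f_{\trop}$, express it through the maximum of $\|f\|$ on a fiber,
and prove Theorems~A and~B.

\subsection{The skeleton}
We recall the construction of~\cite[Example~7.2]{Gub}.  Let $L$ be a line bundle
on $B$ with a model metric, and let $u_1,\dots,u_n$ be a basis of $M$.  By a
\emph{chart} we mean the generic fiber $V\subset B^\an$ of a nonempty formal
affine open of $\fB$, together with sections of $L,E_{u_1},\dots,E_{u_n}$ over
$V$ of constant norm~$1$.  Charts cover $B^\an$, since models are locally
trivial.  The special fiber of $\fB$ is integral, so
by~\cite[Proposition~2.4.4]{Ber} a unique point $\xi\in B^\an$ reduces to its
generic point.  This point lies in every chart, and $|a(\xi)|=\max_V|a|$ for
$a\in\sO(V)$.  In particular $|a(\xi)|\in|K^\times|$ when $a\ne0$.

In a chart the $e_u$ become functions $\chi^u$, which identify $q^{-1}(V)$ with
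$V\times\bT^\an$.  A section $f$ of $q^*L$ becomes a Laurent series
$\sum a_u\chi^u$, with $a_u\in\sO(V)$ and $|a_u(\xi)|e^{-\angles{u,v}}\to0$ for
every $v\in N_\R$.  The point $\sigma(v)$ of the affinoid
$q^{-1}(V)\cap\trop^{-1}(v)$ is defined by the Gauss norm
\begin{equation}\label{eq:gauss}
  \Big|\Big(\sum_u a_u\chi^u\Big)(\sigma(v))\Big|
  =\max_u|a_u(\xi)|\,e^{-\angles{u,v}}.
\end{equation}
On the overlap of two charts, the two versions of $\chi^u$ differ by a
transition function of $E_u$, of absolute value~$1$.  So $\sigma(v)$ does not
depend on the chart.  Likewise the coefficients of $f$ glue to sections $a_u$ of
$L\otimes E_u^{-1}$, and $f=\sum a_u\otimes e_u$ is called its \emph{Fourier
expansion}.

\begin{defn}
  For nonzero $f\in H^0(E^\an,q^*L)$ we set
  $f_{\trop}(v)=-\log\|f(\sigma(v))\|$.
\end{defn}

\subsection{The maximum principle}
The lattice $M'$ plays no role in the next statement.

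\begin{prop}\label{prop:max}
  Let $f=\sum a_u\otimes e_u$ be a nonzero section of $q^*L$ on $E^\an$.
  \begin{enumerate}
  \item We have
    \begin{equation}\label{eq:min}
      f_{\trop}(v)=\min_{u\in M}\big\{-\log\|a_u(\xi)\|+\angles{u,v}\big\}<\infty.
    \end{equation}
    The terms tend to $\infty$ uniformly on compact sets, and $f_{\trop}$ is
    piecewise integral affine.
  \item The maximum of $\|f\|$ on $\trop^{-1}(v)$ is $\exp(-f_{\trop}(v))$.
  \item For $x\in E(K)$ we have $(T_x^*f)_{\trop}(v)=f_{\trop}(v+\trop(x))$,
    where $T_{q(x)}^*L$ carries the pullback metric.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Formula~\eqref{eq:min} is~\eqref{eq:gauss}, and it is finite because some
  $a_u$ is nonzero.  The terms tend to $\infty$ at the vertices of any cube,
  hence uniformly on the cube.  So on each cube $f_{\trop}$ is the minimum of
  finitely many of them.

  (2) Let $\trop(y)=v$.  In a chart containing $q(y)$,
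  \[ \|f(y)\|\le\max_u|a_u(q(y))|\,e^{-\angles{u,v}}
     \le\max_u|a_u(\xi)|\,e^{-\angles{u,v}}=\|f(\sigma(v))\|. \]

  (3) By~\eqref{eq:additive}, $T_x$ maps the fiber of $\trop$ over $v$
  bijectively to the fiber over $v+\trop(x)$.  Apply~(2) to $f$ and to $T_x^*f$.
\end{proof}

\subsection{The main theorems}
Fix a rigidified line bundle $L_A$ on $A$ and a triple $(L,\lambda,c)$ for it.

\begin{thm}[Theta functions tropicalize to tropical theta functions]\label{thm:A}
  Let $f$ be a nonzero theta function for $(L,\lambda,c)$.  Then $f_{\trop}$ is
  given by~\eqref{eq:min} and is piecewise integral affine.  Moreover,
  \eqref{eq:cocycle} and~\eqref{eq:law} hold for $c_{\trop}$ and $f_{\trop}$.
  In particular, if $L_A$ is ample, then $f_{\trop}$ is a tropical theta
  function for $(\lambda,c_{\trop})$.
\end{thm}

\begin{proof}
  The first claim is Proposition~\ref{prop:max}(1).  The isomorphism in
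  Theorem~\ref{thm:BL}(1) preserves norms at the origin, hence everywhere
  by~\eqref{eq:constant}.  Taking norms at $\sigma(v)$ and using
  Proposition~\ref{prop:max}(3), we obtain
  \begin{equation}\label{eq:gamma}
    (\gamma_{u'}g)_{\trop}(v)
    =c_{\trop}(u')+\angles{\lambda(u'),v}+g_{\trop}(v+u')
  \end{equation}
  for every nonzero section $g$ of $q^*L$.  For $g=f$ this is~\eqref{eq:law},
  which implies~\eqref{eq:cocycle}.
\end{proof}

\begin{thm}[Riemann theta functions tropicalize to the tropical one]\label{thm:B}
  Suppose that $L_A$ defines a principal polarization.  Let $f$ be the Riemann
  theta function for $(L,\lambda,c)$, and let $\theta$ be the tropical Riemann
  theta function of $\lambda$.  Then there is a point $x\in\bT(K)\subset E(K)$
  such that
  \[ (T_x^*f)_{\trop}=T_{\trop(x)}^*f_{\trop}=\theta+\max f_{\trop}. \]
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:A} and Lemma~\ref{lem:orbit} we have
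  $f_{\trop}(v)=\theta(v+w)+\max f_{\trop}$, where
  \[ \angles{\lambda(u'),w}=c_{\trop}(u')-\tfrac12[u',\lambda(u')]. \]
  The right side lies in $\Gamma$, because $c(u')$ and $e_{\lambda(u')}(u')$ are
  $K$-rational vectors and $\Gamma$ is divisible.  Thus $-w\in\Hom(M,\Gamma)$.
  Lift it to $x\in\Hom(M,K^\times)=\bT(K)$, so that $\trop(x)=-w$, and apply
  Proposition~\ref{prop:max}(3).
\end{proof}

\section{Application to rational functions}\label{sec:rational}

The \emph{tropicalization} of a nonzero rational function $h$ on $A$ is
$h_{\trop}(v)=-\log|h(p(\sigma(v)))|$.  We can write $p^*h=g/f$ with $f$ and $g$
nonzero theta functions for a common triple.  Then
$h_{\trop}=g_{\trop}-f_{\trop}$, which is a function on $\Sigma$ by
Theorem~\ref{thm:A}.

The next result also follows from the lifting theorem of Kawaguchi and
Yamaki~\cite[Theorem~1.6]{KY}.  We prove it directly, using their idea of
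building a theta function from terms with prescribed norms.

\begin{thm}\label{thm:C}
  For $i=1,2$ let $f_i$ be a nonzero theta function for a triple of an ample
  line bundle $L_{i,A}$ on $A$.  If $f_{1,\trop}-f_{2,\trop}$ is $M'$-periodic,
  then it equals $h_{\trop}$ for some nonzero rational function $h$ on $A$.
\end{thm}

\begin{proof}
  Put $\phi=f_{1,\trop}$ and let $(L,\lambda,c)$ be the triple of $f_2$.  By
  hypothesis $\phi$ satisfies~\eqref{eq:law} for $(\lambda,c_{\trop})$.  It is
  enough to find a theta function $g$ for $(L,\lambda,c)$ with
  $g_{\trop}=\phi$.  Then $h=g/f_2$ is a quotient of two sections of $L_{2,A}$
  and has the required tropicalization.

  Let $\ell_u$ be the term of slope $u$ in formula~\eqref{eq:min} for $f_1$.
  Locally only finitely many terms matter, so the set $\Omega\subset N_\R$ where
  exactly one term is minimal is open and dense.  Let $S\subset M$ be the set of
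  $u$ such that $\phi$ is affine of slope $u$ on some nonempty open set.  That
  open set meets $\Omega$, so the affine function in question is $\ell_u$.
  Hence~\eqref{eq:law} shows that $S+\lambda(M')=S$ and that
  \begin{equation}\label{eq:pieces}
    \ell_{u+\lambda(u')}(v)=c_{\trop}(u')+\angles{\lambda(u'),v}+\ell_u(v+u')
    \qquad(u\in S,\ u'\in M').
  \end{equation}

  Choose one $u$ in each coset of $\lambda(M')$ contained in $S$.  The bundle
  $L\otimes E_u^{-1}$ on the abelian variety $B$ is ample, so it has a nonzero
  section $a$~\cite[\S16]{Mum}.  Both $-\log\|a(\xi)\|$ and $\ell_u(0)$ lie in
  $\Gamma$, and we scale $a$ to make them equal.  Put $g_u=a\otimes e_u$ and
  $g_{u+\lambda(u')}=\gamma_{u'}g_u$, which is unambiguous since $\lambda$ is
  injective.  By~\eqref{eq:gamma} and~\eqref{eq:pieces} we have
  $(g_u)_{\trop}=\ell_u$ for all $u\in S$.

  By Proposition~\ref{prop:max}(1) and~(2), the series $g=\sum_{u\in S}g_u$
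  converges uniformly on compact subsets of $E^\an$.  Each $\gamma_{u'}$
  permutes its terms, so $g$ is a theta function.  At $\sigma(v)$ with
  $v\in\Omega$, one term has norm $e^{-\phi(v)}$ and the others have smaller
  norm.  Thus $g\ne0$ and $g_{\trop}=\phi$ on $\Omega$, hence everywhere by
  continuity.
\end{proof}

\begin{rem}\label{rem:gap}
  The argument for Theorem~C in the arXiv version of~\cite{FRSS} expands
  $f_1/f_2$ in a Fourier series and extracts a nonzero global section of
  $L_{1,A}\otimes L_{2,A}^{-1}$.  But $f_1/f_2$ is only meromorphic, and such a
  section need not exist.  On a Tate curve, let $f_1$ be a Riemann theta
  function and let $f_2=T_x^*f_1$, where $|x|=1$ and $x\ne1$.  The two
  tropicalizations coincide, while $L_{1,A}\otimes L_{2,A}^{-1}$ is a nontrivial
  line bundle of degree zero.
\end{rem}

\end{document}
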